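\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\soc}{soc}
\newcommand\bd{{\mathbf d}}
\newcommand\be{{\mathbf e}}
\newcommand\cS{{\mathcal S}}
\newcommand\cV{{\mathcal V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Linear Operators with Chains of Invariant Subspaces]
{A No-Hole Theorem for Linear Operators with Chains of Invariant Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an operator $T:V\to V$ with $T^n=0$ together with a chain of invariant subspaces. For two subspaces and $n\le4$, Moore and Schmidmeier listed the dimension types of the indecomposable systems, and found infinitely many holes for $n=4$. We treat the wild range, for any number of subspaces. Let $M$ be the largest entry of a vector and $s$ the sum of the others. Unless $T$ has a single Jordan block, the dimension type of an indecomposable system satisfies $M\le(n-2)s$. Conversely, for $n\ge15$ every vector with $M\le(n-5)(s-1)-3$ occurs. Over an algebraically closed field of characteristic zero, the set of dimension types is connected and has no holes, for $n\ge15$ if there are at most two subspaces, and for $n\ge20$ in general. For two subspaces, it contains all non-zero lattice points of a solid cone as soon as $n\ge5$.
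\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and an integer $\ell\ge1$. A {\it system} $X=(V,T,U_1,\dots,U_\ell)$ is given by a nilpotent operator $T$ on a finite dimensional vector space $V$ and a chain of $T$-invariant subspaces
$$0=U_0\subset U_1\subset\dots\subset U_\ell\subset U_{\ell+1}=V.$$
Its {\it dimension type} is $\bd=(d_0,\dots,d_\ell)$, where $d_i=\dim U_{i+1}/U_i$. We write $|\bd|=\sum d_i$ and denote the unit vectors by $\be_0,\dots,\be_\ell$.

\subsection{The categories $\cS_\ell(n)$}

The systems with $T^n=0$ form a Krull-Remak-Schmidt category $\cS_\ell(n)$, whose morphisms are the linear maps compatible with the operators and the subspaces. Let $\cV_\ell(n)\subset\mathbb Z^{\ell+1}$ be the set of dimension types of its indecomposable objects.

Moore and Schmidmeier \cite{MS} computed $\cV_2(n)$ for $n\le4$. By their Swiss Cheese Theorem, $\cV_2(4)$ is an infinite subset of the cylinder $|d_i-d_j|\le4$, and each point of $(3,1,3)+\mathbb N(2,2,2)$ is a {\it hole}: it is missing from the set although all its neighbors $\bd\pm\be_i$ are present. Their proof rests on a classification of the indecomposable systems. For $n\ge5$ the category $\cS_2(n)$ is wild, so no such classification is available. Nevertheless, much can be said about the dimension types.

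\subsection{From the cylinder to a cone}

Our first result places $\cV_\ell(n)$ between two explicit regions.

\begin{theorem}\label{thm-bounds}
Let $k$ be any field and $\bd\ne0$ a vector of non-negative integers. Let $M$ be its largest entry and $s=|\bd|-M$.
\begin{enumerate}
\item[(a)] Let $n\ge2$. If $\bd\in\cV_\ell(n)$, then $|\bd|\le n$ or $M\le(n-2)s$.
\item[(b)] Let $n\ge15$. If $M\le(n-5)(s-1)-3$, then $\bd\in\cV_\ell(n)$. If $M$ is the first or the last entry of $\bd$, then $M\le(n-5)s$ suffices.
\end{enumerate}
\end{theorem}

All vectors with $|\bd|\le n$ do occur, and the factor $n-2$ cannot be lowered for $n\ge3$. For $\ell=2$, the triples which the theorem leaves undecided have density $3(n-4)^{-2}-3(n-1)^{-2}$ as $|\bd|\to\infty$. This is less than one percent for every $n\ge15$.

The cylinder opens up to a cone already in the first wild case.

\begin{theorem}\label{thm-five}
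Let $k$ be algebraically closed and $n\ge5$. Every triple of positive integers with $\max(x,y,z)\le\frac54\min(x,y,z)$ belongs to $\cV_2(n)$.
\end{theorem}

\subsection{No holes}

The main result concerns all lattice points, including those between the two bounds. A set of lattice points is {\it connected} if any two of its points are joined within the set by steps $\pm\be_i$.

\begin{theorem}\label{thm-main}
Let $k$ be algebraically closed of characteristic zero. Suppose that $\ell\le2$ and $n\ge15$, or that $\ell$ is arbitrary and $n\ge20$.
\begin{enumerate}
\item[(a)] Every lattice point outside $\cV_\ell(n)$ is the initial point of a half-line which is parallel to a coordinate axis and does not meet $\cV_\ell(n)$. In particular, $\cV_\ell(n)$ has no holes.
\item[(b)] The set $\cV_\ell(n)$ is connected.
\end{enumerate}
\end{theorem}

For these categories, this answers the questions on connectedness and holes raised in \cite[Section 1.3]{MS}.

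We do not obtain a complete list of dimension types in any wild case: the exact boundary of $\cV_\ell(n)$ between the two bounds is not determined here. Nor do we decide whether $\cV_2(n)$ has holes for $5\le n\le14$, or whether Theorem~\ref{thm-main} holds in positive characteristic.

\subsection{Related results}

The representation types of the categories $\cS_\ell(n)$ are due to Simson \cite{Si}. For one subspace and $n\le6$, the indecomposable systems are described in \cite{RS1}; see \cite{Sch} for the extension to commutative uniserial rings.

The closest work in the wild range is the study of the case $\ell=1$ by Ringel and Schmidmeier \cite{RS2}. Their Theorems 1.1, 1.1$'$ and 1.1$''$ give the case $\ell=1$ of Theorem~\ref{thm-bounds}(a) and of Proposition~\ref{prop-ineq}(a) below. Their Theorem~1.4 realizes suitable multiples of each pair with $M\le\frac12(n-4)s$. In \cite[Section 7.4]{RS2} they find, for $n\ge9$, infinitely many indecomposable systems in which $\dim U_1$ equals the number of Jordan blocks of $T$. We need such systems in every dimension, and construct them by the method of valuated groups of Richman and Walker \cite{RW}.

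The proof of Theorem~\ref{thm-main} combines two known devices. One is the detection of absolute indecomposability over a finite field by a character of the determinant, as used by Hausel, Letellier and Rodriguez Villegas \cite[Section 5]{HLR}. The other is the commutation relation for up and down operators on a modular lattice, as in Stanley \cite{St}.

\subsection{Organization of this paper}

Section~2 contains inequalities valid for all indecomposable systems, and Section~3 contains the constructions. Together they yield Theorem~\ref{thm-bounds}.

In Section~4 we show how to pass from a dimension type to a neighboring one, and deduce Theorem~\ref{thm-main}. Section~5 deals with $\cS_2(5)$.

\section{From systems to inequalities...}

\subsection{Notation}

Let $n\ge2$. We regard $V$ as a module over $\Lambda=k[T]/(T^n)$. Write $[t]=k[T]/(T^t)$, and let $V[T^t]$ be the kernel of $T^t$. The number of Jordan blocks of size $t$ is $m_t(V)$, and the {\it width} of $V$ is
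$$b(V)=\sum_t m_t(V)=\dim\soc V=\dim V/TV.$$
The width of a system is that of its ambient space. A system of width one is a {\it picket}. Pickets are indecomposable, and they realize exactly the non-negative vectors with $1\le|\bd|\le n$.

Two operations preserve indecomposability. {\it Duality} replaces $V$ by $V^*$ and the subspaces by their annihilators; it reverses the dimension type. {\it Refinement} inserts further invariant subspaces into the chain; since $T$ is nilpotent, their dimensions can be prescribed. Thus an entry of a realizable dimension type may be split into any sequence of non-negative integers with the same sum.

For an index $0\le i\le\ell$, the {\it triple of $\bd$ at $i$} is
$$(x,y,z)=\Big(\sum_{j<i}d_j,\ d_i,\ \sum_{j>i}d_j\Big).$$

\subsection{Splitting off a picket}

\begin{lemma}\label{lem-split}
Let $X$ be a system, and let $v\in V$ and $\phi\in V^*$ satisfy $T^tv=0$, $\phi(T^tV)=0$ and $\phi(T^{t-1}v)\ne0$. Suppose that for each $1\le l\le\ell$ there is an exponent $0\le a_l\le t$ with
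$$T^{a_l}v\in U_l\quad\text{and}\quad\phi(T^{t-a_l}U_l)=0.$$
Then $X$ has a direct summand with ambient space $\Lambda v$.
\end{lemma}

\begin{proof}
The submodule $V'=\{w:\phi(\Lambda w)=0\}$ has codimension at most $t$ and does not contain the socle of $\Lambda v\cong[t]$. Hence $V=\Lambda v\oplus V'$. Let $cv+w\in U_l$ with $c\in\Lambda$ and $w\in V'$. Then $T^{t-a_l}cv\in\Lambda v\cap V'=0$, so $cv\in\Lambda T^{a_l}v\subset U_l$. Thus every $U_l$ decomposes accordingly.
\end{proof}

For the rest of this section, $X$ is an indecomposable object of $\cS_\ell(n)$ which is not a picket. Fix $0\le i\le\ell$, let $(x,y,z)$ be the triple of the dimension type at $i$, and put
$$U=U_i,\quad U'=U_{i+1},\quad W=V/U',\quad N=T^{n-1}V.$$
So $\dim U=x$, $\dim W=z$ and $\dim N=m_n(V)$. We use the following subspaces of $N$:
$$A=T^{n-1}U',\qquad A'=T^{n-1}\{v\in V:Tv\in U'\},\qquad B=T^{n-1}U_\ell.$$

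\begin{lemma}\label{lem-free}
Let $(C,Z)$ be one of the pairs $(A,TU)$ and $(A',TU+B)$. Then
$$C\subset U+Z,\qquad C\cap U_{j+1}\subset U_j+Z\quad(0\le j<i),$$
and hence $\dim C\le\dim Z$.
\end{lemma}

\begin{proof}
Suppose that $T^{n-1}v\in C$ violates one of the inclusions, where $v\in U'$ for the first pair and $Tv\in U'$ for the second. Put $j=i$ if the first inclusion is violated. Choose $\phi$ vanishing on $U_j+Z$ but not on $T^{n-1}v$. Apply Lemma~\ref{lem-split} with $t=n$ and the following exponents: $a_l=n$ for $l\le j$; $a_l=n-1$ for $j<l\le i$; and, for $l>i$, $a_l=0$ for the first pair and $a_l=1$ for the second. A picket splits off, a contradiction.

By the inclusions, in each factor of the chain $U_0\subset\dots\subset U_i\subset V$ the subspace induced by $C$ is contained in the one induced by $Z$. Adding dimensions gives the last claim.
\end{proof}

In particular $m_n(U')=\dim A\le\dim TU$. For the dual system this reads
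\begin{equation}\label{eq-dual}
\dim N-\dim(N\cap U)=m_n(V/U)\le\dim TW.
\end{equation}

\subsection{Three inequalities}

\begin{proposition}\label{prop-ineq}
With the above notation, the following hold.
\begin{enumerate}
\item[(a)] $b(V)\le x+z$.
\item[(b)] $y\le(n-2)\,b(V)$.
\item[(c)] If $0<i<\ell$, then $m_n(V)+b(V/U_\ell)\le\gamma x+z$, where $\gamma=\frac12$ for $\ell=2$ and $\gamma=\frac23$ for $\ell>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $m_t=m_t(V)$. The map $V[T^t]\to T^{t-1}V/T^tV$ given by $T^{t-1}$ has rank $m_t$. Let $A_t$ be the image of $U'[T^t]$, and put $c_t=m_t-\dim A_t$. We have
\begin{equation}\label{eq-void}
A_t\subset(U+T^tV)/T^tV,
\end{equation}
since otherwise Lemma~\ref{lem-split} applies with $a_l=t$ for $l\le i$ and $a_l=0$ for $l>i$.

\smallskip
(a) By \eqref{eq-void}, and since the map vanishes on $V[T^{t-1}]$,
$$\dim A_t\le\dim\frac{U\cap T^{t-1}V}{U\cap T^tV},\qquad
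c_t\le\dim\frac{V[T^t]+U'}{V[T^{t-1}]+U'}.$$
Summed over $t$, the right hand sides give $x$ and $z$, respectively.

\smallskip
(b) For $t=n-1$ these estimates can be improved. The elements of $A_{n-1}$ are represented in $\soc V$, and $N\subset\soc V$. So \eqref{eq-void} gives $A_{n-1}\subset(\soc U+N)/N$, whence
$$\dim A_{n-1}\le b(U)-\dim(N\cap U).$$
The map for $t=n-1$ vanishes on $TV$, so $c_{n-1}\le\dim(V[T^{n-1}]+U')/(TV+U')$. Together with the bound for $c_n$ this yields
$$c_{n-1}+c_n\le b(W).$$
Add these two inequalities, the inequality $\dim A_n\le\dim TU$, and \eqref{eq-dual}. The result is $2m_n+m_{n-1}\le x+z$. Therefore
$$x+y+z=\sum_t t\,m_t\le(n-2)\,b(V)+2m_n+m_{n-1}\le(n-2)\,b(V)+x+z.$$

\smallskip
(c) Here $A\subset B$. Since $T^{n-1}$ vanishes on $TV$, we have
$$\kappa:=\dim B/A\le b(W)-b(V/U_\ell),\qquad
\dim N/A'\le b(W/\soc W)\le\dim TW.$$
As $b(W)+\dim TW=z$, it suffices to show $\dim A'\le\gamma x+\kappa$. By Lemma~\ref{lem-free},
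$$\dim A'\le\dim TU+\dim B\le2\dim TU+\kappa.$$
The same lemma gives $A\subset N\cap U$ and $A'\subset(N\cap U)+B$, so
$$\dim A'\le b(U)+\kappa.$$
Averaging with weights $\frac13$ and $\frac23$ we get $\dim A'\le\frac23x+\kappa$.

If $\ell=2$, then $i=1$ and $B=A$. The inclusions in Lemma~\ref{lem-free} give first $A\subset TU$, and then $A'\subset TU$. Thus $\dim A'\le\min(\dim TU,b(U))\le\frac12x$.
\end{proof}

Parts (a) and (b), applied at a largest entry, prove Theorem~\ref{thm-bounds}(a).

\section{...and back to systems}

In this section $k$ is arbitrary. A system with one subspace is called a {\it pair}. We use that, over any field, every non-zero non-negative vector on which the Tits form of a Euclidean quiver is at most one is the dimension vector of an indecomposable representation \cite{DR}.

\subsection{Stretching blocks and placing flags}

\begin{lemma}\label{lem-stretch}
Let $X\in\cS_\ell(n)$ be indecomposable of type $\bd$ and width $b$, and let $0\le t\le b$. Then $\cS_\ell(n+1)$ contains indecomposable systems of width $b$ and of types $\bd+t\be_\ell$ and $\bd+t\be_0$.
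\end{lemma}

\begin{proof}
Let $t\ge1$ and $V=[\lambda_1]\oplus\dots\oplus[\lambda_b]$ with $\lambda_1\ge\dots\ge\lambda_b$. Embed $V$ in the module $V'$ obtained by lengthening each of the first $t$ blocks by one, and keep the subspaces. Since $V=TV'+V'[T^{\lambda_t}]$ and $\soc V'\subset V$, a proper decomposition of the new system restricts to a proper decomposition of $X$. The second type is obtained by duality.
\end{proof}

\begin{lemma}\label{lem-flags}
Let $E$ be a vector space of dimension $b$ with flags $F^0,\dots,F^{\ell+1}$, where $F^i$ consists of $a_i\ge1$ subspaces whose dimensions add up to $\sigma_i$. If this configuration is indecomposable and $n=\sum a_i$, then $\cS_\ell(n)$ contains an indecomposable system of width $b$ with
$$d_i=a_ib-\sigma_i+\sigma_{i+1}\qquad(0\le i\le\ell).$$
\end{lemma}

\begin{proof}
List the members of $F^{\ell+1},F^\ell,\dots,F^0$ in positions $1,\dots,n$, each flag in increasing order. Define $L_i=\bigoplus_jL_{ij}T^j\subset E\otimes k[T]$ as follows: $L_{ij}$ is the subspace in position $j$ if this position belongs to $F^i$, it is $0$ for smaller $j$, and it is $E$ for larger $j$. Then $L_0\subset\dots\subset L_{\ell+1}$, and the modules $U_i=L_i/L_0$ form a graded system of the stated type, concentrated in degrees $1,\dots,n$.

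In a degree belonging to $F^1$, the ambient space equals $E$. The operator is injective below this degree and surjective from there on. So the width is $b$, and the endomorphisms of degree zero are those of the given configuration. Finally, a finite dimensional $\mathbb Z$-graded algebra whose degree zero part is local is itself local \cite[Section 3]{GG}.
\end{proof}

Such configurations are the indecomposable representations, non-zero at the center, of a star with all arrows pointing inwards. The Tits form $q$ of the star is $b^2$ plus one term for each arm. The terms for a single subspace of dimension $p$, and for two subspaces of dimensions $r_1,r_2$, are
\begin{equation}\label{eq-arms}
\Big(p-\frac b2\Big)^2-\frac{b^2}4
\quad\text{and}\quad
\frac14(r_1+r_2-b)^2+\frac34\Big(r_2-r_1-\frac b3\Big)^2-\frac{b^2}3.
\end{equation}

\subsection{Sparse filtrations}

A {\it sparse module} is a finite dimensional $k[T]$-module $U$ with a filtration $U=U^0\supset U^1\supset\cdots$ which ends in zero and satisfies $TU^t\subset U^{t+2}$. Choose a basis $v_1,\dots,v_u$ and {\it levels} $0\le h_1\le\dots\le h_u$ such that $U^t$ is spanned by the $v_i$ with $h_i\ge t$. The {\it weight} of $U$ is $\sum h_i$. Direct decompositions are required to respect the filtration.

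\begin{lemma}\label{lem-hull}
A sparse module $U$ embeds in $V=\bigoplus_i[h_i+1]$ such that
\begin{equation}\label{eq-hull}
U\cap T^tV=U^t\quad\text{and}\quad\soc V\cap T^tV\subset U+T^{t+1}V\qquad(t\ge0).
\end{equation}
If $U$ is indecomposable of dimension $u$ and weight $w$, then $(U\subset V)$ is an indecomposable pair of type $(u,w)$ and width $u$.
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_u$ be the dual basis and $g_i$ a generator of $[h_i+1]$. The map
$$\iota(v)=\sum_{i}\sum_{j=0}^{h_i}\phi_i(T^jv)\,T^{h_i-j}g_i$$
commutes with $T$. If $v\in U^t$ and $\phi_i(T^jv)\ne0$, then $h_i-j\ge t+j$. Hence $\iota(v_i)\equiv T^{h_i}g_i$ modulo $T^{h_i+1}V$. This shows that $\iota$ is injective and that \eqref{eq-hull} holds.

A decomposition $V=V_1\oplus V_2$ of the pair induces a decomposition of the sparse module. If the latter is indecomposable, we may assume $U\subset V_1$. Suppose $V_2\ne0$, and take $t$ maximal with $T^tV_2\ne0$. Then \eqref{eq-hull} gives $T^tV_2\subset U+T^{t+1}V\subset V_1$, which is absurd.
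\end{proof}

For example, $U=[2]$ with levels $n-3$ and $n-1$ gives the type $(2,2n-4)$. So the factor $n-2$ in Theorem~\ref{thm-bounds}(a) is optimal.

\begin{lemma}\label{lem-raise}
Suppose there is an indecomposable sparse module of dimension $u$, weight $w$ and top level $h$. Let $j\ge0$ and $j\le c\le ju$. Then the same $k[T]$-module has an indecomposable sparse filtration of weight $w+c$ and top level $h+j$.
\end{lemma}

\begin{proof}
Choose integers $0\le\epsilon_1\le\dots\le\epsilon_u=j$ with sum $c$, and give $v_i$ the level $h_i+\epsilon_i$. Positive differences of levels do not decrease. So the new filtration is sparse, and every term of the old filtration is a term of the new one.
\end{proof}

Put $w_0(u)=4u+1$ for $u$ even, and $w_0(u)=4u+4$ for $u$ odd.

\begin{lemma}\label{lem-seed}
For every $u\ge1$ there is an indecomposable sparse module $U$ of dimension $u$, weight $w_0(u)$ and top level $8$, with $T^4U=0$.
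\end{lemma}

\begin{proof}
For $u=1$ take $[1]$ with level $8$, and for $u=2$ take $[2]$ with levels $1,8$. For $u\ge3$ we start with an indecomposable configuration of four subspaces $P_0,\dots,P_3$ of a space $E$, with dimension vector $(e;p_0,p_1,p_2,p_3)$. Let $U$ be the graded module
$$P_0\hookrightarrow E\xrightarrow{\ 1\ }E\twoheadrightarrow E/P_3.$$
Give $P_0$ the level $0$. In the first copy of $E$, give $E/P_1$ and $P_1$ the levels $2$ and $3$. In the second, give $E/P_2$ and $P_2$ the levels $5$ and $6$. Give $E/P_3$ the level $8$.

This filtration is sparse and refines the filtration by degree. An endomorphism of the sparse module is therefore triangular with respect to the grading, and its diagonal part is an endomorphism of $(E;P_0,\dots,P_3)$. For an idempotent the diagonal part is $0$ or $1$, and then so is the idempotent. The dimension $u$ and the weight $w$ satisfy
$$u=3e+p_0-p_3,\qquad w-4u=3e+p_1+p_2-4p_0-4p_3.$$
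Consider the following vectors.
$$\begin{array}{c|c|c||c|c|c}
(e;p_0,p_1,p_2,p_3)&u&w-4u&(e;p_0,p_1,p_2,p_3)&u&w-4u\\ \hline
(1;0,1,0,0)&3&4&(2;1,2,1,1)&6&1\\
(1;1,1,1,0)&4&1&(2;1,1,1,0)&7&4\\
(2;0,1,1,1)&5&4&(3;1,2,2,2)&8&1
\end{array}$$
On each of them the Tits form $\sum(p_i-e/2)^2$ of $\widetilde{\mathbb D}_4$ equals one, and $e>p_3$. Adding $(2;1,1,1,1)$ preserves these properties and the value of $w-4u$, and it increases $u$ by $6$.
\end{proof}

\subsection{One subspace}

\begin{proposition}\label{prop-pairs}
If $n\ge15$ and $1\le u\le w\le(n-5)u$, then $(u,w)$ and $(w,u)$ belong to $\cV_1(n)$.
\end{proposition}

\begin{proof}
By duality it suffices to realize $(u,w)$. For $u=1$ a picket will do, so let $u\ge2$. Lemmas~\ref{lem-hull}--\ref{lem-seed}, with $0\le j\le n-9$, realize all $w$ with
$$w_0(u)\le w\le w_0(u)+(n-9)u.$$
The dual of the module in Lemma~\ref{lem-seed}, filtered by $(U^*)^t=(U^{9-t})^\perp$, is sparse and indecomposable with levels $8-h_i\le8$. So the same holds with $8u-w_0(u)$ in place of $w_0(u)$. The two intervals cover all $w$ with $4u-1\le w\le(n-5)u$.

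Now let $w\le4u-2$. Put $b=\lfloor u/2\rfloor$, so that $2b\le w\le8b+2\le10b$, and let $r$ be the integer nearest to $b/3$. For three flags, each with dimensions $r$ and $b-r$, the Tits form of $\widetilde{\mathbb E}_6$ has the value $(3r-b)^2\le1$ by \eqref{eq-arms}. Lemma~\ref{lem-flags} gives an indecomposable pair of type $(2b,2b)$ and width $b$ in $\cS_1(6)$. Apply Lemma~\ref{lem-stretch} once to the first entry and eight times to the second. This yields $(u,w)\in\cV_1(15)$.
\end{proof}

Call a non-negative vector $\bd\ne0$ {\it balanced} if each entry is at most twice the sum of the others.

\begin{corollary}\label{cor-balanced}
For $n\ge15$, every balanced vector belongs to $\cV_\ell(n)$.
\end{corollary}

\begin{proof}
All entries are at most $\frac23|\bd|$, so some partial sum $u=d_0+\dots+d_j$ lies between $\frac16|\bd|$ and $\frac56|\bd|$. Refine an indecomposable pair of type $(u,|\bd|-u)$.
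\end{proof}

\subsection{Gluing along a Jordan block}

\begin{proposition}\label{prop-triples}
Let $n\ge15$, $x,z\ge1$ and $s=x+z$. If
$$s\le y\le(n-5)(s-1)-3,$$
then $(x,y,z)\in\cV_2(n)$. If $s$ is odd, the term $-3$ may be omitted.
\end{proposition}

\begin{proof}
We may assume $z\le x$. If $y<4s$, then $x\le y+z\le9x$, and we refine a pair of type $(x,y+z)$. So let $y\ge4s$.

Let $0\le j\le n-9$ and $t=9+j$, and choose integers $w',w''$ with
$$j\le w'-w_0(x)\le jx,\qquad j\le w''-w_0(z)\le jz.$$
Lemmas~\ref{lem-hull}--\ref{lem-seed} give an indecomposable pair $(U\subset V')$ of type $(x,w')$ and width $x$ which satisfies \eqref{eq-hull} and $T^4U=0$. Dually, there is an indecomposable pair $(K\subset V'')$ of type $(w'',z)$ and width $z$ with $T^4V''\subset K$. Both ambient spaces have a block $C=[t]$, say $V'=D'\oplus C$ and $V''=C\oplus D''$. Define
$$V=D'\oplus C\oplus D'',\qquad U_1=U,\qquad U_2=D'\oplus K.$$
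Since $C[T^4]\subset T^4C\subset K$, we have $U_1\subset U_2$. The system has width $x+z-1$ and type $(x,w'+w''-t,z)$.

Suppose that $V=V_1\oplus V_2$ is a proper decomposition of this system. As pairs,
$$(U_1\subset V)=(U\subset V')\oplus(0\subset D''),\qquad
(U_2\subset V)=(D'\subset D')\oplus(K\subset V'').$$
By the Krull-Remak-Schmidt theorem, one summand, say $V_1$, contains $U_1$ and has width at least $x$. Likewise, one summand has width at least $z$ while the other lies in $U_2$. As $b(V)<x+z$, it must be $V_2$ which lies in $U_2$.

Take $r$ maximal with $T^rV_2\ne0$, and $v\in V_2$ with $T^rv\ne0$. Write $v=v'+v''$ with $v'\in D'$ and $v''\in K$; both terms are killed by $T^{r+1}$. By \eqref{eq-hull}, $T^rv'\in U_1+T^{r+1}V$. Also $T^rv''\in T^{r+1}V''$, since otherwise Lemma~\ref{lem-split} splits off $\Lambda v''$ from $(K\subset V'')$. Hence $T^rv\in U_1+T^{r+1}V\subset V_1$, a contradiction.

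Finally put $Y=w_0(x)+w_0(z)-9$. For fixed $j$, the middle entry $w'+w''-t$ takes all values from $Y+j$ to $Y+j(s-1)$. As $j$ varies, we get all values from $Y$ to $Y+(n-9)(s-1)$. The claim follows, because $Y=4s-4$ for $s$ odd and $Y\in\{4s-7,4s-1\}$ for $s$ even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounds}(b)]
By Corollary~\ref{cor-balanced} we may assume $M>2s$. Let $(x,M,z)$ be the triple of $\bd$ at the largest entry. It is realized by Proposition~\ref{prop-pairs} if $xz=0$, and by Proposition~\ref{prop-triples} otherwise. Now refine.
\end{proof}

\section{Passing to a neighbor}

Throughout this section, $k$ is algebraically closed of characteristic zero.

\subsection{Changing the ambient space}

\begin{proposition}\label{prop-move}
Let $X\in\cS_\ell(n)$ be indecomposable of type $\bd$ and width $b\ge2$, and put $Q=V/U_\ell$.
\begin{enumerate}
\item[(a)] If $m_n(V)+b(Q)<b$, then $\bd+\be_\ell\in\cV_\ell(n)$.
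\item[(b)] If $m_j(Q)+b(Q)>b$ for some $j\ge1$, then $\bd-\be_\ell\in\cV_\ell(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Reduction to a finite field.} For fixed $n$, $\bd$ and $b$, both assertions are first order sentences in the language of fields: Jordan types are given by rank conditions, and indecomposability means that $0$ and $1$ are the only idempotent endomorphisms. By the Lefschetz principle it suffices to prove them over $\overline{\mathbb F}_p$ for all primes $p\nmid b$.

We may then assume that $X$ is a system over a finite field $F$, that $b$ divides $|F|-1$, and that $X$ is absolutely indecomposable. The last condition means that its endomorphism ring is local with residue field $F$. We have to find an absolutely indecomposable system over $F$ of type $\bd\pm\be_\ell$.

\smallskip
{\it A character.} Let $I\cong\Lambda^b$ be the injective envelope of $V$, so $\soc I=\soc V$. Let $G$ be the finite group of automorphisms of $I$ which preserve $U_1,\dots,U_\ell$. It acts on the submodules of $J=I/U_\ell$. Such a submodule $L=V'/U_\ell$ defines a system $X_L=(V',T,U_1,\dots,U_\ell)$, and $X_Q=X$. Choose a character $\chi:F^\times\to\mathbb C^\times$ of order $b$, and put
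$$\theta(g)=\chi\big(\det(g|_{\soc I})\big)\qquad(g\in G).$$
An element of the stabilizer $G_Q$ has a single eigenvalue on $V$, which lies in $F$. Its determinant on $\soc I$ is thus a $b$-th power, and $\theta$ is trivial on $G_Q$.

Conversely, we claim that $X_L$ is absolutely indecomposable if it is non-zero and $\theta$ is trivial on $G_L$. Indeed, $G_L$ is the unit group of the algebra $R$ of endomorphisms of $I$ which preserve $U_1,\dots,U_\ell$ and $V'$. An idempotent $e\ne0,1$ in $R$ would have rank $r$ on $\soc I$ with $0<r<b$. Then $\theta(ce+1-e)=\chi(c)^r\ne1$ for a generator $c$ of $F^\times$. So $R$ is local. Let its residue field have degree $a$ over $F$. The $R$-module $\soc I$ has length $b/a$, so the determinant of a unit on $\soc I$ is the $(b/a)$-th power of the norm of its residue class. The norm is surjective, hence $a=1$. Since $I$ is injective, $R$ maps onto the endomorphism ring of $X_L$, and the claim follows.

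\smallskip
{\it Up and down.} Define a function $f$ on the submodules of $J$ by $f(gQ)=\theta(g)$, and $f=0$ outside the orbit of $Q$. Let $f^+(L)$ be the sum of $f$ over the maximal submodules of $L$. Let $f^-(L)$ be the sum of $f$ over the submodules of $J$ in which $L$ is maximal. Then $f^\pm(gL)=\theta(g)f^\pm(L)$. So if $f^\pm(L)\ne0$, then $\theta$ is trivial on $G_L$, and $X_L$ has type $\bd\pm\be_\ell$. It remains to show that $f^+\ne0$ in case (a), and $f^-\ne0$ in case (b).

For submodules $H\subset P\subset J$, define $f^\pm_{H,P}$ in the same way, using only the submodules between $H$ and $P$. Put $\nu(r)=(|F|^r-1)/(|F|-1)$. For the standard hermitian norm we have
\begin{equation}\label{eq-updown}
\|f^+_{H,P}\|^2-\|f^-_{H,P}\|^2
=\sum_{H\subset L\subset P}\big(\nu(b(P/L))-\nu(b(L/H))\big)\,|f(L)|^2 .
\end{equation}
To see this, expand the two norms. For $L\ne L'$ of equal dimension, the term $f(L)\overline{f(L')}$ occurs once in each norm if $L\cap L'$ has codimension one in $L$, and in neither otherwise. The diagonal terms count the upper and the lower neighbors of $L$ in the interval.

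\smallskip
(a) Take $H=0$ and $P=J$. For $L$ in the orbit of $Q$,
$$b(J/L)=b(I/V)=b-m_n(V)>b(Q)=b(L).$$
So \eqref{eq-updown} is positive, and $f^+\ne0$.

\smallskip
(b) Let $r$ be the number of blocks of $Q$ of size at least $j$. In a Jordan decomposition of $Q$, let $H$ be the sum of the blocks of size greater than $j$. Put $S=J[T^j]$ and $P=H+S=Q+S$.

Let $L$ be a member of the orbit of $Q$ which contains $H$. Since $S$ is $G$-stable, $L+S$ has the same dimension as $P$, and therefore $L+S=P$. In particular $L\subset P$. It follows that $f^-_{H,P}$ is the restriction of $f^-$ to the interval.

Moreover $P/L\cong S/(S\cap L)\cong S/Q[T^j]$. The module $Q[T^j]$ contains $[j]^r$, which is injective over $F[T]/(T^j)$ and hence a direct summand of $S$. As $b(S)\le b$, we get $b(P/L)\le b-r$. On the other hand,
$$b(L/H)\ge b(Q)-b(H)=b(Q)-r+m_j(Q)>b-r.$$
Thus every non-zero term in \eqref{eq-updown} is negative, and $L=Q$ provides such a term. Hence $f^-\ne0$.
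\end{proof}

\subsection{Vectors with a dominant entry}

From now on, $\ell$ and $n$ are as in Theorem~\ref{thm-main}. In the following two steps, either the neighbor has been constructed in Section~3, or the inequalities of Section~2 force the hypothesis of Proposition~\ref{prop-move}.

\begin{proposition}\label{prop-monotone}
Let $\bd\in\cV_\ell(n)$, and suppose that its triple $(x,y,z)$ at $i$ satisfies $y>2(x+z)$.
\begin{enumerate}
\item[(a)] If $i=\ell$ and $\bd\ne\be_\ell$, then $\bd-\be_\ell\in\cV_\ell(n)$.
\item[(b)] If $0<i<\ell$ and $z\le x$, then $\bd+\be_\ell\in\cV_\ell(n)$, unless $(x,y,z)$ is $(0,n,0)$ or $(1,n-1,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be indecomposable of type $\bd$ and width $b$, and put $Q=V/U_\ell$.

\smallskip
(a) Here $z=0$. If $X$ is a picket, a smaller picket will do. If $y\le(n-5)x$, use Proposition~\ref{prop-pairs} for $(x,y-1)$ and refine. Otherwise $y>(n-5)b$ by Proposition~\ref{prop-ineq}(a), and $m_n(Q)=0$ by \eqref{eq-dual}. Put $c=b-b(Q)\ge0$. If $m_j(Q)\le c$ held for all $j$, then
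$$y-(n-5)b=\sum_{j=1}^{n-1}(j-n+5)\,m_j(Q)-(n-5)c\le(1+2+3+4)c-(n-5)c\le0,$$
a contradiction. So Proposition~\ref{prop-move}(b) applies.

\smallskip
(b) Let $\gamma$ be as in Proposition~\ref{prop-ineq}(c). Our assumption on $n$ gives $(1-\gamma)(n-2)\ge6$, hence
$$(n-2)(\gamma x+z)\le(n-5)(x+z)-3(x-z).$$
Suppose first that $y\le(n-2)(\gamma x+z)$. Then $x\ge1$, and Proposition~\ref{prop-triples} applies to $(x,y,z+1)$; in the case $x=z$ we use that $x+z+1$ is odd. Refinement yields $\bd+\be_\ell$.

Suppose now that $y>(n-2)(\gamma x+z)$. If $X$ is not a picket, parts (b) and (c) of Proposition~\ref{prop-ineq} give
$$b>\gamma x+z\ge m_n(V)+b(Q),$$
and Proposition~\ref{prop-move}(a) applies. If $X$ is a picket, only the case $|\bd|=n$ needs attention. There $x+z\ge2$ would give $y\le n-2\le(n-2)(\gamma x+z)$. So $x+z\le1$, which leaves the two excluded triples.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

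(a) Let $\bd\notin\cV_\ell(n)$. If $\bd$ is zero or has a negative entry, any negative coordinate direction will do. Otherwise $\bd$ is not balanced, by Corollary~\ref{cor-balanced}. So its triple $(x,y,z)$ at some index $i$ satisfies $y>2(x+z)$.

If $i=\ell$, then $\bd+\mathbb N\be_\ell$ misses $\cV_\ell(n)$ by Proposition~\ref{prop-monotone}(a). The case $i=0$ is dual.

Let $0<i<\ell$. By duality we may assume $z\le x$. If $\bd-\mathbb N\be_\ell$ misses $\cV_\ell(n)$, we are done. If not, take $j\ge1$ minimal with $\bd-j\be_\ell\in\cV_\ell(n)$. Then $(x,y,z-j)$ is one of the exceptions in Proposition~\ref{prop-monotone}(b), which forces $(x,y,z)=(1,n-1,1)$.

In this last case $\bd+\mathbb N\be_i$ misses $\cV_\ell(n)$. Indeed, consider an indecomposable system whose triple at $i$ is $(1,y',1)$. Each of its subspaces is $0$, $U_i$, $U_{i+1}$ or $V$, so we may view it as an object of $\cS_2(h)$, where $h\ge2$ is the nilpotency index of $T$. If it is not a picket, Proposition~\ref{prop-ineq}(c) gives $m_h(V)+1\le\frac32$, which is impossible. So it is a picket, and $y'\le n-2$.

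\smallskip
(b) Raising a smallest entry of a balanced vector by one gives a balanced vector. Repeating this, we pass through $(a,\dots,a)$ for every large $a$. Hence all balanced vectors lie in one component of $\cV_\ell(n)$. The types of the pickets form a connected set containing the balanced vector $\be_0+\be_1$, so they lie in the same component.

Any other $\bd\in\cV_\ell(n)$ has $|\bd|>n$, and its triple at some index $i$ satisfies $y>2(x+z)$. Proposition~\ref{prop-monotone} or its dual provides a neighbor in $\cV_\ell(n)$ for which $y-2(x+z)$ is smaller by one or two. After finitely many such steps we reach a balanced vector or the type of a picket. \qed

\section{The first wild case}

The holes of $\cV_2(4)$ are filled in $\cV_2(5)$, over any field: apply Lemma~\ref{lem-stretch} to the neighbor $(x,y,z-1)$. For the solid cone we use the star with arms of lengths $1,1,1,2$. It is hyperbolic, as each proper connected subgraph is of Dynkin or Euclidean type. Therefore every non-zero integral vector with $q\le1$ is a root \cite[Proposition 5.10]{K2}. Over an algebraically closed field, every positive root is the dimension vector of an indecomposable representation \cite{K1}.

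\begin{proof}[Proof of Theorem~\ref{thm-five}]
It suffices to treat $n=5$, and by duality we may assume $x\le z$. Put
$$b=\min(x,y),\qquad e=|x-y|,\qquad f=z-b,$$
so that $0\le e,f\le b/4$. Let $\epsilon=0$ for $b$ even and $\epsilon=\frac12$ for $b$ odd. We choose the dimensions on the three short arms as follows:
$$\begin{array}{lll}
p_0=p_1=\frac b2-\epsilon,&p_2=p_1+e,&\text{if }x\le y,\\[3pt]
p_1=p_2=\frac b2+\epsilon,&p_0=p_1-e,&\text{if }x>y.
\end{array}$$
For the long arm choose integers $r_1,r_2$ with sum $\sigma=p_2+f$ and $|r_2-r_1-b/3|\le1$. Then
$$(b-p_0+p_1,\ b-p_1+p_2,\ b-p_2+\sigma)=(x,y,z).$$

Put $c=e-\epsilon$, so $-\frac12\le c\le\frac b4$. In both cases $\sum(p_i-\frac b2)^2=2\epsilon^2+c^2$ and $\frac b2+c\le\sigma\le b$; in the second case we use $f\ge e$ and the integrality of $\sigma$. By \eqref{eq-arms},
$$q\le\frac54+c^2+\frac14\Big(\frac b2-c\Big)^2-\frac{b^2}{12}.$$
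The right hand side is convex in $c$. Its values at $c=-\frac12$ and $c=\frac b4$ are $\frac74-\frac1{48}(b-3)^2$ and $\frac54-\frac1{192}b^2$. Thus the integer $q$ is at most one. Our vector is therefore a root, and it is positive since $b>0$. Lemma~\ref{lem-flags} yields an indecomposable system of type $(x,y,z)$ in $\cS_2(5)$.
\end{proof}

\end{document}
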